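\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\Zon{\mathcal{Z}}
\def\ba{\bm{a}}
\def\bc{\bm{c}}
\def\be{\bm{e}}
\def\bff{\bm{f}}
\def\bg{\bm{g}}
\def\bh{\bm{h}}
\def\bmm{\bm{m}}
\def\bs{\bm{s}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bx{\bm{x}}
\def\by{\bm{y}}
\def\balpha{\bm{\alpha}}
\def\bdelta{\bm{\delta}}
\def\HSP{\widehat{\Sigma}}
\def\Fib{\Sigma^{\mathrm{fib}}}
\def\GKZ{\Sigma^{\mathrm{GKZ}}_{\A}}
\def\hvert{\widehat{\mathrm{vert}}}
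\def\shifteq{\overset{\mathrm{shift}}{=}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\length}{length}

\title{Higher Secondary Polytopes and Slabs of Zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Postnikov, and Williams attached $n-d$ \emph{higher secondary polytopes} to a configuration of $n$ points in $\R^{d-1}$. They showed that the secondary polytope, the fiber zonotope, and the fiber polytopes of the hypersimplices are Minkowski combinations of these. We give a short proof of their theorem for arbitrary configurations, including the duality statement and the translation vectors. The proof uses neither oriented matroids nor a description of flips. Its main step shows that, up to a constant, the $i$-th coordinate of a vertex of each fiber polytope is the volume of a region in the zonotope obtained by deleting the $i$-th point.
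\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regular triangulations of a configuration $\A$ of $n$ points in $\R^{d-1}$ index the vertices of the \emph{secondary polytope} of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ}. Billera and Sturmfels~\cite{BS} realized this polytope as the average fiber, or \emph{fiber polytope}, of a projection of a simplex. Projecting a cube instead gives the \emph{fiber zonotope}, and projecting a hypersimplex gives the \emph{hypersecondary polytopes} studied by Olarte and Santos~\cite{OS}.

Galashin, Postnikov, and Williams~\cite{GPW} found a common set of Minkowski summands for all of these, the \emph{higher secondary polytopes} $\HSP_{\A,1},\dots,\HSP_{\A,n-d}$. For a convex polygon, they related the vertices of $\HSP_{\A,k}$ to plabic graphs. The case $d=2$ was investigated further by Bullock and Gravel~\cite{BG}. In this paper, we give a simpler proof of the main structure theorem \cite[Theorem~2.2]{GPW}, restated below as Theorem~\ref{thm:main}. (Numbered references to~\cite{GPW} follow the arXiv version.)

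The only earlier proof that we know is the original one, which has two halves. The first half \cite[Sections~3--4]{GPW} gives linear relations between the candidate vertices. The vertices of the fiber polytopes are computed by triangulating tiles and their sections, and are then rewritten using an identity between adjacent levels of a tiling and the recurrence for Eulerian numbers. The second half \cite[Sections~5--6]{GPW} shows that the candidate vertices of $\HSP_{\A,k}$ are extremal. It depends on a description of flips for non-generic configurations, which is obtained from the circuit orientations of~\cite{GP} and the circuit elimination axiom.

We keep this division and replace the argument in each half. For the first, one linear programming inequality expresses each coordinate of the optimal section of the cube as a length (Proposition~\ref{prop:length}). Integrating gives the volume of a union of tiles, or of its part in a horizontal slab, and the Eulerian numbers appear directly as volumes of slabs of a cube. For the second, we do not need to know how a tiling changes when the heights cross a wall. The linear relations are triangular, so they already force the candidate vertex to move perpendicularly to the wall. The sign of the move can then be read off from a single coordinate (Proposition~\ref{prop:extremal}).

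Several of our tools appear in~\cite{GPW}: deleting a vector from a tiling (in Proposition~4.3 there; see also \cite[Section~3]{OS}), inverting a triangular Eulerian system (in Proposition~4.1), walking along a generic line of heights (in Proposition~6.9), and passing to the opposite tiling to prove duality. Testing convexity wall by wall is a standard method for piecewise linear functions. The new steps are the length formula and the deduction of extremality from the linear relations. We do not revisit the results of~\cite{GPW} on non-regular tilings, plabic graphs, or solitons.

\section{Main result}

\subsection{Background on fiber polytopes}
Fix points $\A=(\ba_1,\dots,\ba_n)$ that affinely span $\R^{d-1}$. They need not be distinct or in general position. Put $\bv_i:=(\ba_i,1)$ and $\V:=(\bv_1,\dots,\bv_n)$, and let $\pi:\R^n\to\R^d$ be the linear map $\be_i\mapsto\bv_i$. It sends the cube $\square_n:=[0,1]^n$ onto the zonotope $\Zon_\V:=\sum_i[0,\bv_i]$. Write
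\[
H_t:=\{\by\in\R^d\mid y_d=t\},\qquad Q_k:=\Zon_\V\cap H_k,\qquad \Delta_{k,n}:=\square_n\cap\pi^{-1}(H_k).
\]
Thus $\Delta_{k,n}$ is a hypersimplex, $\Delta_{1,n}$ is the standard simplex $\Delta^{n-1}$, and $Q_1$ is a copy of $Q:=\conv\A$. We measure volume on $H_t$ by identifying it with $\R^{d-1}$. For $d=1$, a point has $\Vol^0$ equal to $1$.

For a polytope $P\subseteq\R^n$ with image $R=\pi(P)$, the \emph{fiber polytope} is
\[
\Fib(P\to R):=\frac1{\Vol(R)}\left\{\int_R\bs(\by)\,d\by\;\middle|\;\bs:R\to P\text{ is measurable and }\pi\circ\bs=\mathrm{id}\right\}.
\]
The \emph{secondary polytope} $\GKZ$ is the convex hull, over all triangulations $\tau$ of $\A$, of the vectors $\sum_{\Delta_B\in\tau}\Vol^{d-1}(\Delta_B)\,\be_B$. Here $\Delta_B:=\conv\{\ba_b\mid b\in B\}$ and $\be_B:=\sum_{b\in B}\be_b$. We quote two facts from Billera and Sturmfels: the set $\Fib(P\to R)$ is a polytope \cite[Section~1]{BS}, and \cite[Theorem~2.5]{BS}
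\begin{equation}\label{eq:BS}
\GKZ=d\cdot\Vol^{d-1}(Q)\cdot\Fib(\Delta^{n-1}\to Q).
\end{equation}

\subsection{Higher secondary polytopes}
Call $B\subseteq[n]$ a \emph{basis} if $(\bv_b)_{b\in B}$ is a basis of $\R^d$. Disjoint sets $A,B\subseteq[n]$ determine a face of the cube and its image,
\[
\square_{A,B}:=\be_A+\sum_{b\in B}[0,\be_b],\qquad \Pi_{A,B}:=\pi(\square_{A,B}).
\]
If $B$ is a basis, then $\Pi_{A,B}$ is a parallelepiped of volume $\Vol^d(\Pi_B):=|\det(\bv_b)_{b\in B}|$.

A \emph{height vector} $\bh\in\R^n$ lifts $\Zon_\V$ to the zonotope $\sum_i[0,(\bv_i,h_i)]\subseteq\R^{d+1}$, which is again an image of $\square_n$. The preimage of each $d$-dimensional upper face of the lift is some face $\square_{A,B}$. The corresponding \emph{tiles} $\Pi_{A,B}$, remembered together with their labels $(A,B)$, subdivide $\Zon_\V$ and form the \emph{regular zonotopal tiling} $\T_{\bh}$. This tiling is \emph{fine} if $B$ is a basis for every tile.

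\begin{definition}[{\cite[Definition~2.1]{GPW}}]
For an integer $k$, the \emph{higher secondary polytope} $\HSP_{\A,k}$ is the convex hull, over all regular fine zonotopal tilings $\T$ of $\Zon_\V$, of the points
\[
\hvert_k(\T):=\sum_{\Pi_{A,B}\in\T,\ |A|=k}\Vol^d(\Pi_B)\,\be_A.
\]
\end{definition}

Note that $\HSP_{\A,k}=\{0\}$ unless $k\in[n-d]$. Let $p_{r,d}$ be the proportion of permutations of $[d]$ with exactly $r$ descents. Then $p_{0,d}=1/d!$, and $p_{r,d}=0$ unless $0\le r\le d-1$. The symbol $\shifteq$ denotes equality up to translation.

\begin{theorem}[{\cite[Theorem~2.2]{GPW}}]\label{thm:main}
The following hold for every configuration $\A$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\GKZ\shifteq\frac1{(d-1)!}\HSP_{\A,1}$. Equivalently, $\Fib(\Delta^{n-1}\to Q)\shifteq\frac1{d!\Vol^{d-1}(Q)}\HSP_{\A,1}$.
\item $\Fib(\square_n\to\Zon_\V)\shifteq\frac1{\Vol^d(\Zon_\V)}\sum_{k=1}^{n-d}\HSP_{\A,k}$.
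\item $\Fib(\Delta_{k,n}\to Q_k)\shifteq\frac1{\Vol^{d-1}(Q_k)}\sum_{r=0}^{d-1}p_{r,d}\,\HSP_{\A,k-r}$ for each $k\in[n-1]$.
\item $\HSP_{\A,k}\shifteq-\HSP_{\A,n-d-k+1}$ for each $k\in[n-d]$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. In Section~\ref{sec:shifts} we also recover the translation vectors found in~\cite{GPW}. It will be convenient to clear denominators and write
\[
F:=\Vol^d(\Zon_\V)\cdot\Fib(\square_n\to\Zon_\V),\qquad F_k:=\Vol^{d-1}(Q_k)\cdot\Fib(\Delta_{k,n}\to Q_k)\quad(k\in[n-1]).
\]

\section{Zonotopal tilings and slabs}

The facts in this section are known. We include their short proofs.

\subsection{Regular tilings and optimal sections}
Given $\bh\in\R^n$ and a basis $B$, let $\ell_B$ be the linear functional on $\R^d$ with $\ell_B(\bv_b)=h_b$ for all $b\in B$. Define a vector $\bg^B\in\R^n$ and a set $A_B=A_B(\bh)\subseteq[n]\setminus B$ by
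\[
g^B_i:=h_i-\ell_B(\bv_i),\qquad A_B:=\{i\mid g^B_i>0\}.
\]
Since $\<\bh-\bg^B,\bx\>=\ell_B(\pi(\bx))$, we have
\begin{equation}\label{eq:fiber}
\<\bh,\bx'-\bx\>=\<\bg^B,\bx'-\bx\>\quad\text{whenever }\pi(\bx')=\pi(\bx).
\end{equation}
We call $\bh$ \emph{generic} if $g^B_i\ne0$ for all bases $B$ and all $i\notin B$. The generic vectors form the complement of finitely many linear hyperplanes. The components of this complement are called \emph{chambers}, and each set $A_B$ is constant on each chamber.

\begin{lemma}\label{lem:tiles}
The tiling $\T_{\bh}$ is fine if and only if $\bh$ is generic. In that case $\T_{\bh}=\{\Pi_{A_B,B}\mid B\text{ is a basis}\}$.
\end{lemma}

\begin{proof}
An upper face of the lifted zonotope maximizes $(\by,z)\mapsto z-\ell(\by)$ for some linear functional $\ell$. Its preimage in the cube is $\square_{A,E}$, where $A=\{i\mid h_i>\ell(\bv_i)\}$ and $E=\{i\mid h_i=\ell(\bv_i)\}$. The upper face has dimension $d$ exactly when $E$ contains a basis $B$, that is, when $\ell=\ell_B$ for some $B$. Genericity says that $E=B$ in every such case.
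\end{proof}

For $\by\in\Zon_\V$, the \emph{fiber} over $\by$ is the set $\square_n\cap\pi^{-1}(\by)$.

\begin{lemma}\label{lem:section}
Let $\bh$ be generic. Then $\<\bh,\cdot\>$ has a unique maximizer $\bs_{\bh}(\by)$ on the fiber over each $\by\in\Zon_\V$. The points
\[
\bff(\bh):=\int_{\Zon_\V}\bs_{\bh}(\by)\,d\by\qquad\text{and}\qquad\bff_k(\bh):=\int_{Q_k}\bs_{\bh}(\by)\,d\by
\]
maximize $\<\bh,\cdot\>$ on $F$ and $F_k$, respectively, and depend only on the chamber of $\bh$.
\end{lemma}

\begin{proof}
The face of the cube on which $\<\bg^B,\cdot\>$ is maximal is $\square_{A_B,B}$. If $\by\in\Pi_{A_B,B}$, the fiber over $\by$ meets this face in exactly one point, and by~\eqref{eq:fiber} that point is the unique maximizer of $\<\bh,\cdot\>$ on the fiber. Hence $\bs_{\bh}$ is affine on each tile and depends only on the chamber. For $\by\in Q_k$, the fiber lies in $\Delta_{k,n}$. Now integrate the inequality $\<\bh,\bs(\by)\>\le\<\bh,\bs_{\bh}(\by)\>$, which holds for every section $\bs$.
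\end{proof}

\subsection{Volumes of slabs}
Let $S_k:=\{\by\in\R^d\mid k-1\le y_d\le k\}$. The next formula goes back to Laplace, and the proof is Stanley's~\cite{Sta}.

\begin{lemma}\label{lem:slab}
If $B$ is a basis, then $\Vol^d(\Pi_{A,B}\cap S_k)=p_{k-1-|A|,d}\Vol^d(\Pi_B)$.
\end{lemma}

\begin{proof}
A uniformly random point of $\Pi_{A,B}$ has last coordinate $|A|+x_1+\dots+x_d$, where the $x_j$ are independent and uniform in $[0,1]$. The fractional parts of the $d$ partial sums $x_1+\dots+x_j$ are again independent and uniform. Almost surely, their sequence has a descent exactly when the partial sum passes an integer. So $\lfloor x_1+\dots+x_d\rfloor=r$ with probability $p_{r,d}$.
\end{proof}

\begin{corollary}[{cf.~\cite[Proposition~4.1]{GPW}}]\label{cor:gamma}
The total volume $\gamma_j(\V)$ of the tiles $\Pi_{A,B}\in\T_{\bh}$ with $|A|=j$ is the same for all generic $\bh$.
\end{corollary}

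\begin{proof}
This volume is zero for $j<0$. Since $p_{0,d}\neq0$, the equations $\Vol^d(\Zon_\V\cap S_{j+1})=\sum_{r\ge0}p_{r,d}\,\gamma_{j-r}(\V)$ determine it recursively for $j\ge0$.
\end{proof}

For a configuration that does not span $\R^d$, we set all $\gamma_j$ equal to $0$.

\section{Vertices of fiber polytopes as volumes}

For generic $\bh$, write $\bu_k(\bh):=\hvert_k(\T_{\bh})$. By Lemma~\ref{lem:tiles}, the polytope $\HSP_{\A,k}$ is the convex hull of these points, and their coordinates are
\begin{equation}\label{eq:coord}
\bu_k(\bh)_i=\sum_{\substack{B\not\ni i,\ \ |A_B\setminus i|=k-1\\ g^B_i>0}}\Vol^d(\Pi_B).
\end{equation}
Fix $i\in[n]$, and let $\V-i$ be $\V$ with $\bv_i$ removed. If $\V-i$ spans $\R^d$, then Lemma~\ref{lem:tiles} applies to it with the heights $(h_j)_{j\ne i}$. It shows that the parallelepipeds $\Pi_{A_B\setminus i,B}$, for bases $B\not\ni i$, form a regular fine tiling of $\Zon_{\V-i}$. In all cases, put
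\[
U_i(\bh):=\bigcup_{B\not\ni i,\ g^B_i>0}\Pi_{A_B\setminus i,B}\ \subseteq\ \Zon_{\V-i}.
\]
Let $m_i(\by)$ be the least value of $x_i$ on the fiber over $\by$. The function $\bmm:=(m_1,\dots,m_n)$ is piecewise linear and does not depend on $\bh$.

\begin{proposition}\label{prop:length}
For generic $\bh$ and every $\by\in\Zon_\V$,
\begin{equation}\label{eq:length}
\bs_{\bh}(\by)_i=m_i(\by)+\length\{t\in[0,1]\mid\by-t\bv_i\in U_i(\bh)\}.
\end{equation}
\end{proposition}

\begin{proof}
If $\V-i$ does not span $\R^d$, then $x_i$ is constant on each fiber and $U_i(\bh)$ is empty, so~\eqref{eq:length} holds. Assume that $\V-i$ spans, and put $\bx^*:=\bs_{\bh}(\by)$. The set $I:=\{t\in[0,1]\mid\by-t\bv_i\in\Zon_{\V-i}\}$ is the range of $x_i$ on the fiber over $\by$. It is therefore an interval that starts at $m_i(\by)$ and contains $x^*_i$.

Let $t\in I$, and let $\Pi_{A_B\setminus i,B}$ be any tile of $\Zon_{\V-i}$ containing $\by-t\bv_i$. Then the fiber over $\by$ contains a point $\bx$ with $x_i=t$ whose other coordinates satisfy $x_j=1$ if $g^B_j>0$ and $x_j=0$ if $g^B_j<0$. Thus $g^B_j(x^*_j-x_j)\le0$ for all $j\ne i$, and~\eqref{eq:fiber} gives
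\[
0\le\<\bh,\bx^*-\bx\>=\<\bg^B,\bx^*-\bx\>\le g^B_i\,(x^*_i-t).
\]
Since $g^B_i\ne0$, we get $g^B_i>0$ if $t<x^*_i$, and $g^B_i<0$ if $t>x^*_i$. So the set in~\eqref{eq:length} is the interval $[m_i(\by),x^*_i]$, possibly without its right endpoint.
\end{proof}

Set $\bc:=\int_{\Zon_\V}\bmm(\by)\,d\by$ and $\bc_k:=\int_{Q_k}\bmm(\by)\,d\by$.

\begin{corollary}\label{cor:vertices}
For generic $\bh$ and $k\in[n-1]$,
\begin{equation}\label{eq:vertices}
\bff(\bh)=\bc+\sum_{j=1}^{n-d}\bu_j(\bh)\qquad\text{and}\qquad\bff_k(\bh)=\bc_k+\sum_{r=0}^{d-1}p_{r,d}\,\bu_{k-r}(\bh).
\end{equation}
\end{corollary}

\begin{proof}
Write $U:=U_i(\bh)$. We have $U+t\bv_i\subseteq\Zon_\V$ for $t\in[0,1]$, and the last coordinate of $\bv_i$ is $1$. Integrating~\eqref{eq:length} and applying Fubini's theorem, we obtain
\[
(\bff(\bh)-\bc)_i=\Vol^d(U),\qquad(\bff_k(\bh)-\bc_k)_i=\int_0^1\Vol^{d-1}(U\cap H_{k-t})\,dt=\Vol^d(U\cap S_k).
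\]
The tiles that make up $U$ have disjoint interiors. By~\eqref{eq:coord}, those with $|A_B\setminus i|=j-1$ have total volume $\bu_j(\bh)_i$. By Lemma~\ref{lem:slab}, the fraction of this volume lying in $S_k$ is $p_{k-j,d}$.
\end{proof}

\begin{example}
Take $d=2$, $\A=(2,1,0,-1)$, and $\bh=(0,3,1,0)$, which gives the tiling of \cite[Example~4.8]{GPW}. Let $k=2$ and $i=3$. On $Q_2=[-1,3]\times\{2\}$, the function $\bs_{\bh}(\by)_3$ interpolates linearly between the values $1,0,1,0$ at $y_1=-1,0,1,3$, so its integral is $2$. The function $m_3(\by)=\max(0,-y_1)$ has integral $\frac12$. The difference $\frac32$ is the area of $U_3(\bh)\cap S_2$: the region $U_3(\bh)$ is the single tile $\Pi_{\{2\},\{1,4\}}$ of area $3$, and half of it lies in $S_2$.
\end{example}

\section{Vertices of higher secondary polytopes}

\subsection{Extremality}
To turn~\eqref{eq:vertices} into identities between polytopes, we need the analogue of Lemma~\ref{lem:section} for $\HSP_{\A,k}$.

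\begin{proposition}\label{prop:extremal}
For generic $\bh$ and every $k$, the point $\bu_k(\bh)$ maximizes $\<\bh,\cdot\>$ on $\HSP_{\A,k}$.
\end{proposition}

\begin{proof}
We may assume that $k\in[n-d]$. Let $C^+$ and $C^-$ be chambers whose closures share a facet $W$, and let $\balpha$ be a normal vector to $W$ pointing into $C^+$. For a function $\varphi$ that is constant on chambers, write $[\varphi]:=\varphi(C^+)-\varphi(C^-)$. We claim that
\begin{equation}\label{eq:jump}
[\bu_k]=\lambda\balpha\quad\text{for some }\lambda\ge0.
\end{equation}

Let $j\in[k]$. By Lemma~\ref{lem:section} and continuity, both $\bff_j(C^+)$ and $\bff_j(C^-)$ maximize $\<\bh_0,\cdot\>$ on $F_j$ for every $\bh_0\in W$. So $[\bff_j]$ is orthogonal to $W$, and hence lies in $\R\balpha$. By~\eqref{eq:vertices},
\[
p_{0,d}\,[\bu_j]=[\bff_j]-\sum_{r\ge1}p_{r,d}\,[\bu_{j-r}].
\]
Since $\bu_j=0$ for $j\le0$, induction on $j$ gives $[\bu_k]=\lambda\balpha$ for some real $\lambda$.

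To find the sign of $\lambda$, choose $i$ with $\alpha_i\ne0$, and cross $W$ by increasing $h_i$ alone. This leads from $C^-$ to $C^+$ if $\alpha_i>0$, and from $C^+$ to $C^-$ if $\alpha_i<0$. For each basis $B\not\ni i$, the functional $\ell_B$ does not change, so $A_B\setminus i$ stays the same while $g^B_i$ increases. The sum~\eqref{eq:coord} can therefore only gain terms. Thus $\lambda\alpha_i^2=\alpha_i[\bu_k]_i\ge0$, which proves~\eqref{eq:jump}.

Now let $\bh'$ be any generic vector. After moving $\bh'$ within its chamber, we may assume that the segment from $\bh'$ to $\bh$ crosses the hyperplanes one at a time. Each crossing is toward the side containing $\bh$. By~\eqref{eq:jump}, the difference $\bu_k(\bh)-\bu_k(\bh')$ is a sum of vectors $\lambda\balpha$ with $\lambda\ge0$ and $\<\bh,\balpha\>>0$. Hence $\<\bh,\bu_k(\bh)\>\ge\<\bh,\bu_k(\bh')\>$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
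The support function $\bh\mapsto\max_{\bx\in P}\<\bh,\bx\>$ of a polytope $P$ is continuous, determines $P$, and is additive under Minkowski sums. Take the scalar product of~\eqref{eq:vertices} with $\bh$, and apply Lemma~\ref{lem:section} and Proposition~\ref{prop:extremal}. This shows that in each of the identities
\begin{equation}\label{eq:polytopes}
F=\bc+\sum_{j=1}^{n-d}\HSP_{\A,j},\qquad F_k=\bc_k+\sum_{r=0}^{d-1}p_{r,d}\,\HSP_{\A,k-r},
\end{equation}
the support functions of the two sides agree at every generic $\bh$. Generic vectors are dense, so~\eqref{eq:polytopes} holds. This proves (ii) and (iii).

Part (i) is trivial for $n=1$. For $n\ge2$, it follows from~\eqref{eq:BS} and the case $k=1$ of~\eqref{eq:polytopes}:
\begin{equation}\label{eq:GKZ}
\GKZ=d\,F_1=d\,\bc_1+\tfrac1{(d-1)!}\HSP_{\A,1}.
\end{equation}

For (iv), let $\bh$ be generic. Replacing $\bh$ by $-\bh$ negates each $\bg^B$, and so replaces $A_B$ by its complement in $[n]\setminus B$. For $B\not\ni i$, the condition $|A_B(\bh)\setminus i|=k-1$ is thus equivalent to $|A_B(-\bh)\setminus i|=n-d-k$. By~\eqref{eq:coord}, each such basis contributes to exactly one of $\bu_k(\bh)_i$ and $\bu_{n-d-k+1}(-\bh)_i$, according to the sign of $g^B_i$, and no other basis contributes. Therefore
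\[
\bu_k(\bh)_i+\bu_{n-d-k+1}(-\bh)_i=\gamma_{k-1}(\V-i).
\]
The right hand side is independent of $\bh$ by Corollary~\ref{cor:gamma}. Taking convex hulls gives
\begin{equation}\label{eq:duality}
\HSP_{\A,k}=-\HSP_{\A,n-d-k+1}+\sum_{i=1}^n\gamma_{k-1}(\V-i)\,\be_i.
\end{equation}
This completes the proof.\qed

\subsection{The translation vectors}\label{sec:shifts}
In~\cite{GPW}, the translations are expressed through the vectors $\bdelta(j,\V)\in\R^n$ with coordinates $\delta_i(j,\V):=\gamma_j(\V)-\gamma_j(\V-i)$. In this notation, the translation in~\eqref{eq:duality} is $\gamma_{k-1}(\V)\,\be_{[n]}-\bdelta(k-1,\V)$. The next computation is not needed for Theorem~\ref{thm:main}. It shows that~\eqref{eq:polytopes} and~\eqref{eq:GKZ} are exactly the other three identities of \cite[(6.3)]{GPW}.

\begin{proposition}
We have
\[
\bc=\frac12\sum_{j=0}^{n-d}\bdelta(j,\V)\qquad\text{and}\qquad\bc_k=\sum_{r=1}^{d-1}\frac rd\,p_{r-1,d-1}\,\bdelta(k-r,\V)\quad\text{for }k\in[n-1].
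\]
\end{proposition}

\begin{proof}
Fix $i$, and choose a generic $\bh$ with $h_i$ so negative that no $A_B$ contains $i$. Then $U_i(\bh)$ is empty, so $m_i(\by)=\bs_{\bh}(\by)_i$ by~\eqref{eq:length}. This function vanishes on the tiles of $\T_{\bh}$ with $i\notin B$. These tiles, if there are any, tile $\Zon_{\V-i}$ with the same labels. Consequently, the tiles with $i\in B$ and $|A_B|=j$ have total volume $\delta_i(j,\V)$.

Identify one of the latter tiles with $[0,1]^d$. Then $m_i$ is one of the coordinates $x_1,\dots,x_d$, so its mean over the tile is $\frac12$. This gives $\bc$.

Suppose that $d\ge2$. No tile has a horizontal facet, so the $(d-1)$-dimensional sections of tiles by $H_k$ subdivide $Q_k$. A tile has such a section when $|A_B|=k-r$ with $r\in[d-1]$. If $i\in B$, the mean of $m_i$ over the section is $r/d$ by symmetry. The volume of the section is $\Vol^d(\Pi_B)$ times the density of $x_1+\dots+x_d$ at $r$. This density is the probability that $r-1\le x_1+\dots+x_{d-1}\le r$, which equals $p_{r-1,d-1}$ as in Lemma~\ref{lem:slab}. This gives $\bc_k$. Finally, for $d=1$ the sum is empty, and $\bc_k=0$ because the minimum of $x_i$ on $\Delta_{k,n}$ is $0$.
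\end{proof}

\end{document}
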